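\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm,mathtools}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{Ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Minimal hypersurfaces with ends in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the position of the ends of complete minimal submanifolds of dimension $n\geq3$ with finite total curvature. First, we prove that the limit normals of a non-flat hypersurface in $\R^{n+1}$ are linearly dependent if $n\notin\{3,5,6,13,29,61,125\}$, and also if $n\neq3$ and the hypersurface is orientable. For orientable submanifolds of codimension two, the corresponding statement holds for every $n\geq 3$. Then we construct hypersurfaces with $n+2$ ends in general position. Hence, apart from the listed dimensions, $n+2$ is the least number of ends for which the limit normals can span $\R^{n+1}$. It is also a lower bound for the number of ends when all ends are planar.
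\end{abstract}

\maketitle

\section{\textbf{Introduction}}
The Weierstrass data
\begin{align}\label{boy}
g=\frac{z^2(z^3-\sqrt5)}{\sqrt5z^3+1},\qquad \omega=\frac{i(\sqrt5z^3+1)^2}{(z^6+\sqrt5z^3-1)^2}\,dz
\end{align}
define a complete minimal immersion of a projective plane with three punctures into $\R^3$. This surface is due to Kusner \cite{K1} and belongs to a family found by Bryant \cite{Br2}. Its ends are embedded and planar, and its three limit normals form a basis of $\R^3$. After an inversion it closes up to a Boy surface, whose only triple point comes from the three ends.

Thus three planes meeting in a single point can be the asymptotic planes of one connected minimal surface of finite total curvature. The Lagrangian catenoid $\{zw=1\}\subset\C^2$ does the same for two planes in $\R^4$. In both examples the normal spaces at the ends are linearly independent. In this situation the balancing formula only says that each end has zero flux, and existence is a delicate global matter. For instance, there are minimal spheres in $\R^3$ with four embedded planar ends \cite{Br1}, while Bryant \cite{Br2} excluded spheres with three, and Kusner and Schmitt \cite{KS} excluded tori with three.

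Less is known in dimension $n\geq3$. Anderson \cite{And} proved that a complete minimal submanifold of finite total curvature has finitely many ends, each with a limit tangent plane, and that it is flat if it has one end. Schoen \cite{Sch} proved that a hypersurface with two ends is a catenoid, so that its two limit normals are parallel. Moore \cite{Moo} studied two ends in higher codimension. Hypersurfaces with any number of ends were constructed by Fakhi and Pacard \cite{FP}, and Ding and Zhang \cite{DZ} recently obtained finiteness results for the topology.

This leaves the following question. \emph{How many ends does a minimal hypersurface in $\R^{n+1}$ need for its limit normals to span $\R^{n+1}$?} At least $n+1$ are necessary, and (\ref{boy}) attains this number for $n=2$. As we will see, the limit normals always span when the ends are planar, so the question also bears on the least number of planar ends. To our knowledge it has been open for every $n\geq3$.

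We show that the answer is $n+2$, provided that $n$ does not belong to
\begin{align}\label{exc}
\mathcal{E}\coloneqq\{3,5,6,13,29,61,125\}.
\end{align}
Among orientable hypersurfaces the answer is $n+2$ for every $n\geq4$ (Theorem \ref{main}). The lower bound is proved in Section \ref{NON}, where we exclude linearly independent limit normals for any number of ends and any topology (Theorem \ref{hyp}). We also prove that no orientable analogue of the Lagrangian catenoid exists in codimension two when $n\geq3$ (Theorem \ref{cod2}), and we deduce lower bounds for the number of planar ends (Corollary \ref{planar}). In the dimensions (\ref{exc}) we do not decide between $n+1$ and $n+2$, except in the orientable cases just mentioned.

The proof counts multiple points. A non-flat minimal submanifold with $k$ ends has no point of multiplicity $k$. If the normal spaces at its ends are independent, its compactification therefore has exactly one $k$-fold point, the point at infinity. In codimension one, theorems of Eccles and Lannes then relate $n$ to the Hopf and Kervaire invariant one problems, and this is the origin of the list (\ref{exc}). In codimension two we use the integrality of the Todd genus. For surfaces, the multiplicity bound is due to Kusner \cite{K1}, who in \cite{K2} combined the Li--Yau inequality with Banchoff's formula for triple points \cite{Ban}. J. Lee \cite{Lee} used the bound together with the single double point at infinity to compute the normal Euler number of two-ended surfaces in $\R^4$. Lemma \ref{one} extends that step to any dimension and any number of ends.

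The upper bound is proved in Section \ref{EXA} by attaching $n+1$ catenoids to one hyperplane. The gluing follows a standard scheme, and constructions of this kind go back to \cite{FP}. We give a direct proof because we need the directions of the ends. Sections \ref{ENDS} and \ref{LEMM} prepare the nonexistence results. The former treats ends and the multiplicity bound, and the latter treats the compactification.

Throughout, $n\geq3$, and $X:M^n\to\R^N$ is a complete minimal immersion of a connected manifold without boundary. We write $c=N-n\geq1$ for the codimension, $A$ for the second fundamental form, and $\sigma$ for the volume of $\Sph^{n-1}$. Finite total curvature means $\int_M|A|^n<\infty$, and non-flat means $A\not\equiv0$.

\section{\textbf{Ends of finite total curvature}}\label{ENDS}

\subsection{Independent ends in arbitrary codimension}
We start from the known description of the ends; see \cite{And}, \cite[Proposition~3]{Sch} and \cite[Section~3]{DZ}.

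\begin{prop}\label{reg}
Let $X$ have finite total curvature. Then $X$ is proper, and the complement of a compact subset of $M$ consists of finitely many ends $E_1,\dots,E_k$. For each $i$ there is a linear $n$-plane $V_i$ such that $X$ maps $E_i$ diffeomorphically onto the graph of a function $u_i$, defined outside a ball in $V_i$ and with values in $V_i^\perp$. Moreover, $Du_i\to0$ at infinity and
\begin{align*}
u_i(x)=b_i+a_i|x|^{2-n}+O(|x|^{1-n}),\qquad a_i,b_i\in V_i^\perp.
\end{align*}
\end{prop}

The components of $u_i-b_i$ solve $g^{\alpha\beta}D_{\alpha\beta}u=0$, where the induced metric $g_{\alpha\beta}$ tends to $\delta_{\alpha\beta}$. Interior estimates on balls of radius $|x|/2$ therefore give $Du_i=O(|x|^{1-n})$.

Let $\Gamma_i(r)\subset E_i$ be the sphere lying over $\{x=r\theta\ |\ \theta\in\Sph^{n-1}\subset V_i\}$, and let $M_r$ be the compact domain bounded by these $k$ spheres. Since $g_{\alpha\beta}=\delta_{\alpha\beta}+O(|Du_i|^2)$, the outward conormal $\nu$ and the volume element $dS$ of $\Gamma_i(r)$ satisfy
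\begin{align}\label{conormal}
\nu\,dS=\left(\theta+\partial_ru_i+O(r^{2-2n})\right)r^{n-1}d\theta.
\end{align}
As $X$ is harmonic, the \emph{flux} $F_i\coloneqq\int_{\Gamma_i(r)}\nu\,dS$ does not depend on $r$. Letting $r\to\infty$ in (\ref{conormal}) and applying the divergence theorem on $M_r$, we get
\begin{align}\label{balance}
F_i\in V_i^\perp,\qquad F_1+\dots+F_k=0.
\end{align}
We call $E_i$ \emph{\textbf{planar}} if $F_i=0$. Averaging $u_i$ over spheres shows that $F_i=(2-n)\sigma a_i$, so this is the counterpart of zero logarithmic growth for surfaces.

We say that $X$ has \emph{\textbf{independent ends}} if the sum $V_1^\perp+\dots+V_k^\perp$ is direct. By (\ref{balance}), independent ends are planar. When $c=1$, a unit vector spanning $V_i^\perp$ is called a \emph{limit normal}. The ends of a hypersurface are \emph{\textbf{in general position}} if the limit normals of any $n+1$ or fewer ends are linearly independent.

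\begin{Ex}
The Lagrangian catenoid of Harvey and Lawson \cite{HL},
\begin{align*}
\left\{\zeta\theta\in\C^n\ \middle|\ \theta\in\Sph^{n-1}\subset\R^n,\ \operatorname{Im}\zeta^n=1,\ 0<\arg\zeta<\tfrac{\pi}{n}\right\},
\end{align*}
has the limit planes $\R^n$ and $e^{i\pi/n}\R^n$. So independent ends occur in every dimension when $k=2$ and $c=n$.
\end{Ex}

The next identity restricts the position of planar ends.

\begin{prop}\label{ident}
Let $X$ have finite total curvature, and let $e\in V_1\cap\dots\cap V_k$ be a unit vector. Denote by $e^\perp$ its component normal to $M$. Then
\begin{align*}
n\int_M|e^\perp|^2=\sum_{i=1}^k\ip{b_i}{F_i}.
\end{align*}
\end{prop}
\begin{proof}
The field $Y=X-n\ip{X}{e}e$ satisfies $\operatorname{div}_MY=n-n|e^\top|^2=n|e^\perp|^2$. Since $e\in V_i$, on $\Gamma_i(r)$ we have
\begin{align*}
Y=b_i+r\left(\theta-n\ip{\theta}{e}e\right)+(u_i-b_i).
\end{align*}
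The middle term lies in $V_i$, and the last one lies in $V_i^\perp$ and is $O(r^{2-n})$. Hence (\ref{conormal}) gives
\begin{align*}
\int_{\Gamma_i(r)}\ip{Y}{\nu}\,dS=\ip{b_i}{F_i}+r^n\int_{\Sph^{n-1}}\left(1-n\ip{\theta}{e}^2\right)d\theta+O(r^{2-n}).
\end{align*}
The integral over $\Sph^{n-1}$ is zero. Apply the divergence theorem on $M_r$ and let $r\to\infty$.
\end{proof}

\begin{cor}\label{span}
Let $X$ be non-flat, with finite total curvature and planar ends. Then $V_1^\perp+\dots+V_k^\perp=\R^N$. In particular, $kc=N$ if the ends are independent.
\end{cor}
\begin{proof}
Otherwise there is a unit vector $e\in\bigcap V_i$, and $e$ is everywhere tangent to $M$ by Proposition \ref{ident}. Its flow acts on $X$ by translations in the direction $e$. So the slabs $\{j\leq\ip{X}{e}<j+1\}$, $j\in\mathbb{Z}$, all carry the same total curvature. As the sum is finite, $A\equiv0$.
\end{proof}

\subsection{The multiplicity bound}
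Kusner's bound \cite{K1} holds in every dimension, as a well-known consequence of the monotonicity formula. We include the proof.

\begin{prop}\label{mult}
Let $X$ be non-flat, with finite total curvature and $k$ ends. Then every point of $\R^N$ has at most $k-1$ preimages.
\end{prop}
\begin{proof}
Let $y$ have $m$ preimages, and set $Z=(X-y)/|X-y|^n$. Then
\begin{align*}
\operatorname{div}_MZ=n\frac{|(X-y)^\perp|^2}{|X-y|^{n+2}}.
\end{align*}
The flux of $Z$ through a small sphere around a preimage of $y$ tends to $\sigma$ as the sphere shrinks. By (\ref{conormal}), so does its flux through $\Gamma_i(r)$ as $r\to\infty$. Therefore
\begin{align*}
m\sigma+n\int_M\frac{|(X-y)^\perp|^2}{|X-y|^{n+2}}=k\sigma.
\end{align*}
If $m\geq k$, then $X-y$ is everywhere tangent. A small sheet through $y$ is then invariant under contractions toward $y$, so it lies in its tangent plane. By analyticity, $A\equiv0$.
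\end{proof}

\section{\textbf{Lemmas on the compactification}}\label{LEMM}
In this section $X$ is non-flat and has finite total curvature and $k$ independent ends. By Corollary \ref{span},
\begin{align}\label{dims}
N=kc,\qquad n=(k-1)c,\qquad V_1\cap\dots\cap V_k=\{0\}.
\end{align}
We first make the ends exactly flat.

\begin{lem}\label{flat}
There is a proper immersion $X':M\to\R^N$ which maps a neighborhood of infinity in $E_i$ diffeomorphically onto the exterior of a ball in $V_i$, and under which every point has at most $k-1$ preimages.
\end{lem}
\begin{proof}
Choose $B$ with $|u_i|\leq B$ for all $i$, shrinking the ends if necessary. By (\ref{dims}) there is $\varepsilon>0$ such that $\max_i\operatorname{dist}(y,V_i)\geq\varepsilon|y|$ for all $y$. Choose $r_0>B/\varepsilon$ so large that $|X|<r_0$ on $M\setminus\bigcup E_i$. Define $X'$ by replacing each $u_i$ with $\chi(|x|)u_i$, where $0\leq\chi\leq1$ is smooth, $\chi=1$ on $[0,2r_0]$ and $\chi=0$ on $[3r_0,\infty)$.

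A point $y$ with $|y|\leq r_0$ has the same preimages under $X'$ and $X$, so Proposition \ref{mult} applies. If $|y|>r_0$, then all preimages lie in the ends, with at most one in each end. If every end contained one, then $\operatorname{dist}(y,V_i)\leq B$ for all $i$. This would give $|y|\leq B/\varepsilon<r_0$.
\end{proof}

Let $\widehat M$ be the closed manifold obtained by adding a point $\infty_i$ to each end. It is orientable if and only if $M$ is. Recall that an immersion is \emph{self-transverse} if the normal spaces of the sheets through any point are linearly independent.

\begin{lem}\label{one}
There is a self-transverse immersion $\widehat M\to\R^N$ with exactly one $k$-fold point.
\end{lem}
\begin{proof}
Take $y_0\notin X'(M)$, and compose $X'$ with the inversion $y\mapsto(y-y_0)/|y-y_0|^2$. The inversion sends $V_i$ into a round $n$-sphere or an $n$-plane which passes through $0$ with tangent space $V_i$. Hence the composition extends to a smooth immersion $f_0:\widehat M\to\R^N$ with $f_0^{-1}(0)=\{\infty_1,\dots,\infty_k\}$. Every other point has at most $k-1$ preimages.

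Fix a metric on $\widehat M$. There is $\varepsilon>0$ such that, for every $f$ sufficiently $C^1$-close to $f_0$, distinct points with the same image are more than $2\varepsilon$ apart. Let $K\subset\widehat M^k$ be the compact set of $k$-tuples whose mutual distances are at least $\varepsilon$, and put
\begin{align*}
\Phi_f(q_1,\dots,q_k)=\left(f(q_2)-f(q_1),\dots,f(q_k)-f(q_1)\right)\in\R^{(k-1)N}.
\end{align*}
Note that $kn=(k-1)N$. The zeros of $\Phi_{f_0}$ in $K$ are the $k!$ orderings of $(\infty_1,\dots,\infty_k)$. They are interior points of $K$, and they are nondegenerate because the kernel of $d\Phi_{f_0}$ is isomorphic to $\bigcap V_i=\{0\}$. So $\Phi_f$ also has exactly $k!$ zeros in $K$ when $f$ is $C^1$-close to $f_0$. This means that $f$ has exactly one $k$-fold point. Since self-transverse immersions are dense among immersions \cite[Chapter~III, \S3]{GG}, we may take $f$ self-transverse.
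\end{proof}

We now recall two results on multiple points. The first is due to Eccles \cite{E1,E2,E3} and Lannes \cite{Lan}.

\begin{thm}[Eccles, Lannes]\label{EL}
Suppose that a self-transverse immersion of a closed $n$-manifold in $\R^{n+1}$, $n\geq3$, has an odd number of $(n+1)$-fold points.
\begin{itemize}
\item[(1)] Either $n\in\{3,6\}$, or there is a framed manifold of dimension $n+1$ with Kervaire invariant one.
\item[(2)] If the immersed manifold is orientable, then $n=3$.
\end{itemize}
\end{thm}

By the theorems of Browder \cite{Bro} and of Hill, Hopkins and Ravenel \cite{HHR}, a framed manifold with Kervaire invariant one has dimension $2$, $6$, $14$, $30$, $62$ or $126$. So (1) implies that $n\in\mathcal{E}$.

The second result is the Euclidean case of Herbert's formula \cite{Her}; see also \cite{EG}.

\begin{thm}[Herbert]\label{herb}
Let $W$ be a closed manifold of dimension $(k-1)c$, immersed self-transversely in $\R^{kc}$ with normal bundle $\mathcal{N}$. Let $t$ be the number of $k$-fold points. Then
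\begin{align*}
w_c(\mathcal{N})^{k-1}[W]\equiv kt\pmod 2.
\end{align*}
If $W$ is oriented and $c$ is even, and $t$ is counted with signs, then the Euler class satisfies $e(\mathcal{N})^{k-1}[W]=\pm kt$.
\end{thm}

In codimension two this leads to a divisibility property. The argument is a standard use of integrality.

\begin{lem}\label{todd}
In Theorem \ref{herb}, let $W$ be oriented and $c=2$. Then the signed number $t$ is divisible by $(k-1)!$.
\end{lem}
\begin{proof}
Regard $\mathcal{N}$ as a complex line bundle with first Chern class $x=e(\mathcal{N})$. Since $TW\oplus\mathcal{N}$ is trivial, $W$ has a stable complex structure with Todd class
\begin{align*}
\operatorname{Td}(\mathcal{N})^{-1}=\frac{1-\exp(-x)}{x}=\sum_{j\geq0}\frac{(-x)^j}{(j+1)!}.
\end{align*}
As $\dim W=2(k-1)$, its Todd genus is $\pm x^{k-1}[W]/k!=\pm t/(k-1)!$. The Todd genus of a closed stably complex manifold is an integer \cite{AH}.
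\end{proof}

\section{\textbf{Nonexistence}}\label{NON}
We begin with hypersurfaces.

\begin{thm}\label{hyp}
Let $X:M^n\to\R^{n+1}$ be a non-flat complete minimal immersion of finite total curvature. Suppose that $n\notin\mathcal{E}$, or that $M$ is orientable and $n\neq3$. Then the limit normals of $X$ are linearly dependent.
\end{thm}
\begin{proof}
Suppose that they are independent. Then there are $n+1$ ends by (\ref{dims}). By Lemma \ref{one}, $\widehat M$ has a self-transverse immersion in $\R^{n+1}$ with exactly one $(n+1)$-fold point. Theorem \ref{EL} gives $n\in\mathcal{E}$, and $n=3$ if $M$ is orientable. This contradicts the hypothesis.
\end{proof}

In codimension two there is no exceptional dimension for orientable submanifolds. The curve $\{zw=1\}$ shows that the assumption $n\geq3$ is needed.

\begin{thm}\label{cod2}
No non-flat orientable complete minimal immersion $M^n\to\R^{n+2}$ of finite total curvature has independent ends.
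\end{thm}
\begin{proof}
Suppose that there is one, with $k$ ends. Then $n=2(k-1)$ by (\ref{dims}), so $k\geq3$. The immersion of Lemma \ref{one} has $t=\pm1$. By Lemma \ref{todd}, $(k-1)!$ divides $1$, which is impossible.
\end{proof}

In arbitrary codimension we still obtain a topological restriction.

\begin{prop}
Let $X:M^n\to\R^N$ be non-flat, with finite total curvature and an odd number of independent ends. Then $\widehat M$ is not the boundary of a compact manifold. If the codimension is odd, then $M$ is nonorientable.
\end{prop}
\begin{proof}
By Lemma \ref{one} and Theorem \ref{herb}, the normal Stiefel--Whitney number $w_c(\mathcal{N})^{k-1}[\widehat M]$ is nonzero. This proves the first claim. If $\widehat M$ is oriented and $c$ is odd, then $2e(\mathcal{N})=0$. So $e(\mathcal{N})^{k-1}$ vanishes in $H^n(\widehat M;\mathbb{Z})\cong\mathbb{Z}$, and so does its reduction $w_c(\mathcal{N})^{k-1}$. This is a contradiction.
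\end{proof}

Next, we drop all assumptions on the position of the ends.

\begin{cor}\label{planar}
Let $X:M^n\to\R^{n+c}$ be a non-flat complete minimal immersion of finite total curvature with $k$ ends, all planar. Then $k\geq1+n/c$. Moreover:
\begin{itemize}
\item[(1)] If $c=1$ and $n\notin\mathcal{E}$, then $k\geq n+2$.
\item[(2)] If $c=1$, $M$ is orientable and $n\neq3$, then $k\geq n+2$.
\item[(3)] If $c=2$ and $M$ is orientable, then $k\geq\lfloor n/2\rfloor+2$.
\end{itemize}
\end{cor}
\begin{proof}
By Corollary \ref{span} we have $kc\geq n+c$, and equality means that the ends are independent. In the three cases, Theorems \ref{hyp} and \ref{cod2} exclude equality.
\end{proof}

\begin{rmk}
Theorem \ref{EL} cannot be improved so as to remove all exceptions. For example, Freedman \cite{Fr} found an oriented $3$-manifold in $\R^4$ with an odd number of quadruple points. We do not know whether a minimal hypersurface with $n+1$ independent ends exists for some $n\in\mathcal{E}$. Nor do we claim that Corollary \ref{planar} is sharp, since the examples below are not constructed to have planar ends.
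\end{rmk}

\section{\textbf{Examples with $n+2$ ends in general position}}\label{EXA}
Write points of $\R^{n+1}=\R^n\times\R$ as $(x,z)$, and let $e$ be the vertical unit vector. Let $\Cat$ be the catenoid with vertical axis whose lower and upper ends are the graphs of $v(|x|)$ and $h-v(|x|)$, where $h>0$ and
\begin{align*}
v(r)=r^{2-n}+O(r^{4-3n}).
\end{align*}
This expansion may be differentiated. Let $\mathbf{n}$ be the unit normal that points upward on the lower end. We write $L=\Delta+|A|^2$ for the linearized mean curvature operator. The following fact is well known.

\begin{lem}\label{jac}
If $L\varphi=0$ on $\Cat$ and $\varphi\to0$ at infinity, then $\varphi=\ip{\mathbf{n}}{p}$ for some $p\in\R^n$.
\end{lem}
\begin{proof}
The metric of $\Cat$ is $ds^2+f(s)^2g_{\Sph^{n-1}}$. The coefficient $\phi(s)$ of a spherical harmonic of degree $l$ in $\varphi$ tends to zero at both ends and solves
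\begin{align*}
f^{1-n}(f^{n-1}\phi')'+|A|^2\phi-l(l+n-2)f^{-2}\phi=0.
\end{align*}
For $l=0$, the solutions are spanned by $\ip{\mathbf{n}}{e}$ and $\ip{X-\frac h2e}{\mathbf{n}}$. Their limits at the two ends are $(1,-1)$ and $(-\frac h2,-\frac h2)$, so $\phi=0$.

For $l=1$, horizontal translations give a positive solution $\psi$ comparable to $f^{1-n}$. For any $l\geq1$, the equation is asymptotic to an Euler equation with exponents $l$ and $2-n-l$. Hence $\phi=O(f^{2-n-l})$ and $\phi'=O(f^{1-n-l})$. The quotient $q=\phi/\psi$ satisfies
\begin{align*}
(f^{n-1}\psi^2q')'=(l-1)(l+n-1)f^{n-3}\psi^2q.
\end{align*}
Multiply by $q$ and integrate over $\R$. The boundary terms vanish, so $q$ is constant, and $q=0$ if $l\geq2$.
\end{proof}

We now define approximate solutions. Let $p_0,\dots,p_n\in\R^n$ be unit vectors forming a regular simplex, and let $G\subset O(n)$ be its symmetry group. For large $R$, put $\Cat_j=\Cat+Rp_j$. On the lower end of $\Cat_j$, multiply the height function by $\chi(|x-Rp_j|/R)$, where $\chi$ is a fixed cutoff with $\chi=1$ on $[0,\frac14]$ and $\chi=0$ on $[\frac12,\infty)$. The balls $B_{R/2}(Rp_j)\subset\R^n$ are disjoint. We remove them from $\R^n\times\{0\}$, and in place of the $j$th ball we attach the modified $\Cat_j$ without its flat part. The result is a $G$-equivariant immersion
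\begin{align*}
X_0:\Sigma_R\to\R^{n+1}
\end{align*}
of a sphere with $n+2$ punctures. It has one lower end and $n+1$ upper ends. The normal $\mathbf{n}$ extends equivariantly to $\Sigma_R$.

Let $\rho=1+|x-Rp_j|$ on the part coming from $\Cat_j$, and let $\rho=1+\min_j|x-Rp_j|$ on the flat part. Fix $\alpha\in(0,1)$ and $\delta\in(2-n,0)$. The norm of $\varphi$ in $C^{m,\alpha}_\delta$ is the supremum over $q\in\Sigma_R$ of $\rho(q)^{-\delta}$ times the $C^{m,\alpha}$ norm of $\varphi$ on a ball of fixed small radius around $q$, taken after scaling lengths by $\rho(q)^{-1}$. These scaled balls are graphs with derivatives bounded independently of $q$ and $R$. Also $|A|\leq C\rho^{-n}$. The mean curvature $H_0$ of $X_0$ is supported in the $n+1$ cutoff annuli, and
\begin{align}\label{error}
\|H_0\|_{C^{0,\alpha}_{\delta-2}}\leq CR^{2-n-\delta}\to0\quad\text{as }R\to\infty.
\end{align}

To deal with the Jacobi fields of Lemma \ref{jac}, we allow the upper ends to tilt. Fix a smooth rotationally symmetric function $\eta$ on $\Cat$ which is $0$ on the lower half and $1$ near infinity on the upper end. Let $O_j(\tau)$ be the rotation in the plane of $p_j$ and $e$ that sends $e$ to $\cos\tau\,e+\sin\tau\,p_j$. For small $\tau$, define
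\begin{align*}
X_\tau=Rp_j+O_j(\tau\eta)(X_0-Rp_j)
\end{align*}
on the upper half of $\Cat_j$, and $X_\tau=X_0$ elsewhere. This is again a $G$-equivariant immersion. Its mean curvature differs from $H_0$ only on the supports of $d\eta$.

Let $w$ be the derivative of the mean curvature of $X_\tau$ at $\tau=0$. On $\Cat_j$ we have $w=L(\eta\kappa_j)$, where $\kappa_j$ is the Jacobi field of the rotation. Put $\xi_j=\ip{\mathbf{n}}{p_j}$. In polar coordinates $x-Rp_j=r\theta$ on the upper end, the leading terms are
\begin{align*}
\kappa_j\sim r\ip{\theta}{p_j},\qquad \xi_j\sim(n-2)r^{1-n}\ip{\theta}{p_j}.
\end{align*}
Hence Green's formula gives
\begin{align}\label{pair}
\int_{\Cat_j}w\,\xi_j=\lim_{r\to\infty}\int_{\Sph^{n-1}}(\xi_j\partial_r\kappa_j-\kappa_j\partial_r\xi_j)\,r^{n-1}d\theta=(n-2)\sigma\neq0.
\end{align}

Let $\mathcal{X}_R$ be the space of pairs $(\varphi,\tau)$, where $\tau\in\R$ and $\varphi\in C^{2,\alpha}_\delta$ is $G$-invariant with $\int_{\Sigma_R}\varphi w=0$. Let $\mathcal{Y}_R$ be the space of $G$-invariant functions in $C^{0,\alpha}_{\delta-2}$.

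\begin{lem}\label{lin}
For large $R$, the map $(\varphi,\tau)\mapsto L\varphi+\tau w$ is an isomorphism from $\mathcal{X}_R$ onto $\mathcal{Y}_R$, and its inverse is bounded independently of $R$.
\end{lem}
\begin{proof}
The ends of $\Sigma_R$ are asymptotically Euclidean and $2-n<\delta<0$. So $\Delta:C^{2,\alpha}_\delta\to C^{0,\alpha}_{\delta-2}$ is an isomorphism (see \cite[Section~9]{LP}), and it restricts to an isomorphism on $G$-invariant functions. Multiplication by $|A|^2$ is a compact perturbation. We have imposed one linear condition and added one parameter, so our map is Fredholm of index zero. It remains to prove a uniform a priori estimate.

Suppose that $R_i\to\infty$, that $(\varphi_i,\tau_i)\in\mathcal{X}_{R_i}$ has norm one, and that $L\varphi_i+\tau_iw\to0$ in norm. Identify $\Cat_0$ with $\Cat$ by translation. After passing to a subsequence, $\tau_i\to\tau$ and $\varphi_i\to\varphi$ in $C^2_{\mathrm{loc}}(\Cat)$, where
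\begin{align*}
L\varphi+\tau w=0,\qquad\int_\Cat\varphi w=0,\qquad|\varphi|+\rho|\nabla\varphi|\leq C\rho^\delta.
\end{align*}
Multiply the equation by $\xi_0$ and integrate. The boundary terms at radius $r$ are $O(r^{\delta-1})$, so $\tau=0$ by (\ref{pair}). Lemma \ref{jac} now gives $\varphi=\ip{\mathbf{n}}{p}$. Since $\varphi$ is invariant under the stabilizer of $p_0$, the vector $p$ is a multiple of $p_0$. Then $\int_\Cat\varphi w=0$ and (\ref{pair}) imply $\varphi=0$. By symmetry the same holds on every $\Cat_j$.

By the Schauder estimates on the scaled balls, there are points $q_i$ at which $\rho^{-\delta}|\varphi_i|$ is bounded away from zero. The previous paragraph shows that $\lambda_i\coloneqq\rho(q_i)\to\infty$. Scale by $\lambda_i^{-1}$ about the neck nearest to $q_i$. Along a subsequence, the sheet containing $q_i$ converges smoothly to $\R^n\setminus S$. Here $S$ consists of $n+1$ points if this is the lower sheet and $R_i/\lambda_i$ has a finite positive limit, and $S$ is one point otherwise. The functions $\lambda_i^{-\delta}\varphi_i$ converge to a nonzero harmonic function on $\R^n\setminus S$, bounded by $C\operatorname{dist}(\cdot,S)^\delta$. Its singularities are removable because $\delta>2-n$, and it tends to zero at infinity because $\delta<0$. So it vanishes, a contradiction.
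\end{proof}

Let $\mathbf{n}_\tau$ be the unit normal of $X_\tau$, and let $\mathcal{H}(\varphi,\tau)$ be the mean curvature of $X_\tau+\varphi\mathbf{n}_\tau$. On each scaled ball, $\rho\mathcal{H}$ is a smooth function of $\tau$ and of the $2$-jet of $\varphi/\rho$, with uniform bounds. It depends on $\tau$ only where $\rho$ is bounded, and $\rho^{\delta-1}\leq1$ everywhere. Therefore $\mathcal{H}$ maps a ball in $\mathcal{X}_R$ of radius independent of $R$ smoothly into $\mathcal{Y}_R$, with second derivative bounded independently of $R$. Moreover,
\begin{align*}
\mathcal{H}(0,0)=H_0,\qquad D\mathcal{H}(0,0)(\varphi,\tau)=L\varphi+\tau w.
\end{align*}
By (\ref{error}), Lemma \ref{lin} and the contraction principle, for large $R$ there is a solution of $\mathcal{H}(\varphi,\tau)=0$ with
\begin{align*}
\|\varphi\|_{C^{2,\alpha}_\delta}+|\tau|\leq CR^{2-n-\delta}.
\end{align*}
It defines a complete $G$-equivariant minimal immersion of $\Sigma_R$, which is smooth by elliptic regularity. Since $|A|=O(\rho^{\delta-2})$, the total curvature is finite. The limit normals are $e$ and
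\begin{align}\label{normals}
\nu_j=\cos\tau\,e+\sin\tau\,p_j,\qquad j=0,\dots,n.
\end{align}
It remains to see that the upper ends really tilt.

\begin{lem}\label{tilt}
For large $R$ we have $\tau\neq0$.
\end{lem}
\begin{proof}
Fix a large $s$. For large $R$, the lower sheet of the solution is the graph of a $G$-invariant function $u$ over $\R^n\setminus\bigcup_jB_s(Rp_j)$. Put $W=\sqrt{1+|Du|^2}$. By the minimal surface equation, the tensor
\begin{align*}
T=(W-1)I-\frac{Du\otimes Du}{W}
\end{align*}
is divergence free. For a sphere in the domain with outer normal $\mu$, the integral of $T\mu$ is the horizontal part of the flux through the graph over that sphere.

Suppose that $\tau=0$. The graph over $\partial B_s(Rp_0)$ is homologous to a cross-section of the upper end with limit normal $\nu_0=e$. Its flux is thus vertical by (\ref{balance}), and $T\mu$ has integral zero over $\partial B_s(Rp_0)$.

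Consider the cone $K=\{x\ |\ \ip{x}{p_0}\geq\ip{x}{p_j}\text{ for all }j\}$. It contains $B_s(Rp_0)$ and misses the other balls. Its faces $K_1,\dots,K_n$ have outer normals $\mu_j=(p_j-p_0)/|p_j-p_0|$. They lie in mirrors of $G$, so $\ip{Du}{\mu_j}=0$ and $T\mu_j=(W-1)\mu_j$ on $K_j$. Apply the divergence theorem to $Tp_0$ on $(K\cap B_r(0))\setminus B_s(Rp_0)$. Since $T=O(|Du|^2)=O(r^{2-2n})$ on $\partial B_r(0)$, letting $r\to\infty$ gives
\begin{align*}
\sum_{j=1}^n\ip{\mu_j}{p_0}\int_{K_j}(W-1)=0.
\end{align*}
Each $\ip{\mu_j}{p_0}$ is negative and $W\geq1$. Hence $Du=0$ on $K_1$, so that $u$ has the Cauchy data of a constant along a hypersurface. By analyticity the immersion is flat. This is absurd, as it has $n+2$ ends.
\end{proof}

For small $\tau\neq0$, the vectors (\ref{normals}) form a basis of $\R^{n+1}$, and
\begin{align*}
\nu_0+\dots+\nu_n=(n+1)\cos\tau\,e.
\end{align*}
Up to a factor this is the only linear relation among the $n+2$ limit normals, and none of its coefficients is zero. So the ends are in general position.

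On the other hand, a hypersurface whose limit normals span $\R^{n+1}$ is non-flat and has at least $n+1$ ends. If it has exactly $n+1$, then they are independent. Together with Theorem \ref{hyp}, this proves the following.

\begin{thm}\label{main}
For every $n\geq3$, the $n$-sphere with $n+2$ punctures admits a complete minimal immersion in $\R^{n+1}$ with finite total curvature and ends in general position. Among connected complete minimal hypersurfaces of finite total curvature whose limit normals span $\R^{n+1}$, the least number of ends is
\begin{itemize}
\item[(1)] exactly $n+2$ if $n\notin\{3,5,6,13,29,61,125\}$;
\item[(2)] exactly $n+2$ for every $n\geq4$, if only orientable hypersurfaces are considered.
\end{itemize}
In the remaining cases it is $n+1$ or $n+2$.
\end{thm}

\end{document}
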